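# A short proof of Okikiolu's theorems on determinants of Laplacians in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okikiolu proved that, in odd dimensions, critical metrics for the determinants of the Laplacian and the conformal Laplacian have finite index or coindex, and she studied the type of the round spheres. We give a short proof of her main results. A parity argument and one integration by parts express the Hessian as a Hadamard finite-part integral. On spheres, one contour integral and one first-order differential equation supply the signs. We also disprove her conjectured sign pattern for the conformal Hessian.

## 1. Results

Let $M$ be a closed connected manifold of odd dimension $n=2p+1\ge3$. Let $\Delta\ge0$ be the Laplacian of a metric $g$, and let $L=\Delta+\frac{n-2}{4(n-1)}\mathrm{Scal}$. With zeta-regularized determinants, put

$$F=\log{\det}'\Delta-\tfrac2n\log\mathrm{Vol},\qquad F_L=\log|\det L|.$$

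The functional $F_L$ is defined where $L$ is invertible. The functional $F$ is scale invariant, so studying it amounts to studying $\det'\Delta$ at fixed volume.

Write $\mathrm{diff}=\{\mathcal L_Yg\}$ and $\mathrm{conf}=\{\phi g\}$, where $Y$ ranges over vector fields and $\phi$ over functions. A symmetric 2-tensor is *TT* if it is trace-free and divergence-free.

**Theorem A** ([O1, Theorem 1.3.1]). *If $g$ is critical for $F$, then $\mathrm{diff}$ lies in the kernel of $\operatorname{Hess}F$, and $(-1)^p\operatorname{Hess}F$ is positive definite on a subspace of finite codimension in $\mathrm{diff}^\perp$. The same holds for $F_L$, with $\mathrm{diff}+\mathrm{conf}$ in place of $\mathrm{diff}$.*

Thus $(-1)^p\operatorname{Hess}$ has only finitely many nonpositive eigenvalues on these orthogonal complements. There are no local maxima if $n\equiv1\pmod4$ and no local minima if $n\equiv3\pmod4$.

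**Theorem B** ([O1, Theorems 1.3.3–1.3.5]). *The round $S^n$ is critical for $F$ and $F_L$. Moreover:*

1. *$(-1)^p\operatorname{Hess}F_L(h,h)>0$ for all $h\notin\mathrm{diff}+\mathrm{conf}$.*
2. *If $n=3$, then $\operatorname{Hess}F(h,h)<0$ for all $h\notin\mathrm{diff}+\mathbb Rg$.*
3. *If $n=7,11,15,\dots$, then $\operatorname{Hess}F$ takes both signs on $\mathrm{conf}$.*

In cases 1 and 2 the sphere is therefore a strict local extremum along every curve of metrics with such a tangent $h$. This is the form proved in [O1]. Section 5 extends it to a full neighbourhood.

### Earlier proofs

The proof in [O1] develops splitting and product theorems for the Kontsevich–Vishik canonical trace. It then computes the second variation of scalar curvature, the complete Fourier series of two singular kernels, and regularized sums of Gegenbauer linearization coefficients. It quotes Richardson [R] for the conformal directions on $S^3$.

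Okikiolu [O2] later gave a longer heat-kernel analysis of Hessians of general zeta functions, applied in [OW] and [M]. Møller and Ørsted [MØ] gave a conceptual proof of B(1). They use principal series representations to determine the Hessian up to a constant, whose sign they take from the earlier symbol calculations. Their method requires conformal invariance and the sphere, so it does not give A, B(2) or B(3).

### What is new

The proof below uses no canonical trace, no analysis of products of heat kernels and no representation theory.

- Lemma 3, a single integration by parts, replaces the product theorem for the canonical trace.
- The principal symbols appear as integrals of nonnegative functions. The second variation of scalar curvature is never computed.
- The single identity (11), with two pointwise inequalities, replaces the Fourier series on $S^3$, Richardson's theorem and the Gegenbauer sums.

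Section 5 has two by-products for which I know no earlier proof. The round $S^n$ is a saddle point of $F$ for every odd $n\ge5$, and Conjecture 1.3.13 of [O1] is false for odd $n\ge23$.

### What is borrowed

No result of [O1], [O2], [MØ] or [R] is assumed. We use these standard facts:

- the short-time expansion of the heat kernel [BGV];
- the description of singular kernels as pseudodifferential operators, and Gårding's inequality [H];
- the orthogonal splittings of symmetric tensors as $\mathrm{diff}\oplus\mathrm{diff}^\perp$ and as $(\mathrm{diff}+\mathrm{conf})\oplus\mathrm{TT}$ [E, Y].

Lemma 2, which we reprove, is the classical point-splitting formula (see [Mo] and [O1]). The conformal first variation of $F$ is due to Richardson. From [O1] we keep three ideas: deducing finite index from a symbol, expanding along great circles, and using a power series with positive coefficients for $L$.

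## 2. The Hessian as a finite-part integral

Integrals, norms and operator kernels refer to the Riemannian probability measure of $g$. We identify operators with their kernels. Let $r$ be the distance from $x$ to $y$, and near the diagonal write $y=\exp_x(r\omega)$ with $(x,\omega)$ in the unit sphere bundle $SM$. The letters $c,C$ denote positive constants.

The *finite part* f.p. of an integral is the constant term in the expansion of the integral over $r>\varepsilon$ in powers of $\varepsilon$ and $\log\varepsilon$. Put

$$B(U,V)=\mathrm{f.p.}\iint U(x,y)V(y,x).$$

This involves only values off the diagonal.

A kernel has *odd type* if it is smooth off the diagonal and, near the diagonal, equals $r^{-k}f$ with $k$ odd and $f$ smooth. Since $r^2$ is smooth there, differentiation preserves odd type. A smooth kernel is *flat* if it vanishes to infinite order on the diagonal.

**Lemma 1.** *(a) A smooth kernel of odd type is flat.*

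*(b) If $U,V$ have odd type, one may integrate by parts in $B(U,V)$ without boundary terms.*

*Proof.* (a) Let $E$ be the kernel. Along any geodesic through $x$, with arclength $s$, both $E$ and $|s|^kE$ are smooth. Comparing Taylor series on the two sides of $s=0$ shows that the series of $E$ vanishes.

(b) A boundary term is the flux through $\{r=\varepsilon\}$ of a vector field $r^{-2j}Z$ with $Z$ smooth. This flux is

$$\varepsilon^{n-2-2j}\int_{SM}f(x,\varepsilon\omega),$$

where $f$ is $\frac12Z(r^2)$ times a smooth Jacobian. The integral is even in $\varepsilon$ and $n$ is odd, so there is no constant term. ∎

Let $g_t$ be a smooth family with $g_0=g$, and let $P_t$ be its Laplacian or its invertible conformal Laplacian. Let $\Pi_t$ be the orthogonal projection onto $\ker P_t$, and let $G_t$ be the Green operator. Dots denote $t$-derivatives.

**Lemma 2.** *We have $G_t=S_t+R_t$ with $S_t=r_t^{2-n}a_t$, where $a_t$ and $R_t$ are smooth in $(t,x,y)$. The function $a_t$ is supported near the diagonal, and $a_0(x,x)$ is a positive constant. Moreover,*

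$$\frac d{dt}\log|{\det}'P_t|=\operatorname{Tr}(\dot P_tR_t).\tag{1}$$

*Proof.* By [BGV, §§2.5, 2.7], for any $N$ and all large $J$,

$$e^{-uP}=e^{-r^2/4u}\sum_{j<J}u^{j-n/2}b_j+O(u^N),\qquad 0<u\le1,$$

in the $C^N$ norm in $(t,x,y)$. The $b_j$ are smooth and supported near the diagonal, and $b_0(x,x)$ is a positive constant at $t=0$. Since $\dim\ker P_t$ is constant, everything below depends smoothly on $t$.

Put $\zeta(s)=\sum_{\lambda\ne0}|\lambda|^{-s}$, summed over the eigenvalues of $P$. Then $\log|\det'P|=-\zeta'(0)$, and for large $\operatorname{Re}s$,

$$\dot\zeta(s)=-s\operatorname{Tr}(\dot PG|P|^{-s}).$$

The operator $G|P|^{-s}$ differs from $\Gamma(1+s)^{-1}\int_0^1u^se^{-uP}du$ by a smooth kernel, holomorphic for $\operatorname{Re}s>-1$. Integrate the heat expansion using

$$\int_0^1u^{z-1}e^{-r^2/4u}\,du=\Gamma(-z)(r/2)^{2z}+\sum_{k\ge0}\frac{(-r^2/4)^k}{k!\,(z-k)}.$$

(For $\operatorname{Re}z<0$ this is $\int_0^\infty-\int_1^\infty$, and it continues analytically.) We obtain

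$$G|P|^{-s}=r^{2s+2-n}\sum_{j<J}c_j(s)r^{2j}b_j+R^{(s)}.$$

Here $c_j(s)$ and $R^{(s)}\in C^N$ are holomorphic for $\operatorname{Re}s>-1$, $s\notin\frac12+\mathbb Z$, and $c_0(0)>0$. At $s=0$, Borel's lemma gives $a\sim\sum c_j(0)r^{2j}b_j$, and hence the decomposition.

For large $\operatorname{Re}s$, the first term and its first two derivatives vanish on the diagonal. Thus $\dot\zeta(s)=-s\operatorname{Tr}(\dot PR^{(s)})$. Continue this identity to $s=0$, where $R^{(0)}$ and $R$ have the same 2-jet on the diagonal. This gives (1). ∎

By Lemma 1(a), the jets of $R$ on the diagonal do not depend on any choices, and

$$I-PS=PR+\Pi\quad\text{and}\quad I-SP=RP+\Pi\quad\text{are flat.}\tag{2}$$

For $\dot g=2\phi g$ we have

$$\dot L=-2\phi L+\tfrac{n-2}2[L,\phi],\qquad \dot\Delta=-2\phi\Delta+\tfrac{n-2}2\big([\Delta,\phi]-(\Delta\phi)\big).$$

By (2), $\operatorname{Tr}(\phi PR)=\operatorname{Tr}(P\phi R)=-\operatorname{Tr}(\phi\Pi)$. So (1) gives

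$$dF_L(2\phi g)=0,\qquad dF(2\phi g)=-\tfrac{n-2}2\operatorname{Tr}\big((\Delta\phi)R\big).\tag{3}$$

In particular, $F_L$ is conformally invariant and $F$ is scale invariant.

To differentiate once more we need $\dot R$. The next lemma is the key step.

**Lemma 3.** *Let $P_t$ be any smooth family of differential operators, and let $G_t=S_t+R_t$ be kernels of the form in Lemma 2. Suppose that $E_t=I-P_tS_t$ and $E_t'=I-S_tP_t$ are smooth in $(t,x,y)$. Suppose also that $\dot G=-G\dot PG-N$ at $t=0$, with $N$ smooth. Then, for every differential operator $D$,*

$$-\operatorname{Tr}(D\dot R)=B(DS,\dot PS)+\operatorname{Tr}D\big(S\dot PR+R\dot PS+R\dot PR+N\big).\tag{4}$$

*Proof.* The kernels $S$ and $\dot S$ have odd type. The kernels $E_t,E'_t$ are flat by Lemma 1(a), and hence so is $\dot E$. Off the diagonal, $\dot PS=-P\dot S-\dot E$ and $SP=-E'$. Moving $P$ across by Lemma 1(b) gives

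$$B(DS,\dot PS)=B(DE',\dot S)-B(DS,\dot E)=\operatorname{Tr}D(E'\dot S-S\dot E).$$

The last equality holds because each product has a flat factor, so the diagonal contributes nothing. Finally, as operators,

$$E'\dot S-S\dot E=\dot S+S\dot PS=-\dot R-N-(G\dot PG-S\dot PS).\qquad∎$$

At a critical metric, the second derivative of the functional along any curve $g_t$ is $\operatorname{Hess}(\dot g,\dot g)$.

**Proposition 4.** *Let $g$ be critical for the functional considered, let $A$ be TT, and let $\int\phi=0$. For either functional, with derivatives taken along $g_t=ge^{tA}$,*

$$\operatorname{Hess}(A,A)=\operatorname{Tr}(\ddot PR)-B(\dot PG,\dot PG).\tag{5}$$

*For $F$ we also have*

$$\operatorname{Hess}F(2\phi g,2\phi g)=n(n-2)\|\phi\|^2+\tfrac{(n-2)^2}2\,\mathrm{f.p.}\iint\Delta\phi(x)\,\phi(y)\,|\nabla_yG|^2,\tag{6}$$

$$\operatorname{Hess}F(2\phi g,A)=-\tfrac{n-2}2\,\mathrm{f.p.}\iint\Delta\phi(x)\,A_y(\nabla_yG,\nabla_yG).\tag{7}$$

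*Proof.* Along $ge^{tA}$ the volume form and $\Pi$ are fixed, so $\dot G=-G\dot PG$. We have $\Delta_t=-\operatorname{div}(e^{-tA}\nabla)$, and the first variation of scalar curvature in a TT direction is $-\langle\mathrm{Ric},A\rangle$. Hence

$$\dot\Delta=A^{ij}\nabla_i\nabla_j,\qquad \dot L=\dot\Delta-\tfrac{n-2}{4(n-1)}\langle\mathrm{Ric},A\rangle.$$

Now $\nabla S=-c\,r^{1-n}\nabla r+O(r^{2-n})$. For a smooth kernel $U$, the divergence theorem therefore shows that $\operatorname{Tr}(\dot PSU)-B(\dot PS,U)$ is a multiple of $\int_{SM}A(\omega,\omega)U(x,x)$. This vanishes because $A$ is trace-free. So for $D=\dot P$ the right side of (4) is $B(\dot PG,\dot PG)$. Differentiating (1) gives (5).

For (6) and (7), let $\dot g=2\psi g+A$ with $\int\psi=0$, and put $\rho_t=dv_{g_t}/dv_g$. Take $P_t=\rho_t\Delta_t$, and multiply $G_t,S_t,R_t$ on the right by $\rho_t^{-1}$, keeping their names. Then $E_t,E_t'$ remain smooth, and

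$$\dot P=-\operatorname{div}(\gamma\nabla),\qquad\gamma=(n-2)\psi g-A.$$

Differentiating $P_tG_t=I-\rho_t\Pi/\int\rho_t$ and $\Pi\rho_tG_t=0$ shows that Lemma 3 applies with $N=n(G\psi\Pi+\Pi\psi G)$.

Formula (3) now reads

$$dF_{g_t}(2\phi g_t)=-\tfrac{n-2}2\int(P_t\phi)(x)\,R_t(x,x).$$

By criticality $R(x,x)$ is constant, and $\int\dot P\phi=0$. Hence

$$\operatorname{Hess}F(2\phi g,\dot g)=-\tfrac{n-2}2\operatorname{Tr}\big((\Delta\phi)\dot R\big).$$

Apply (4) with $D$ equal to multiplication by $\Delta\phi$. Integrate by parts once in each term containing $\dot P$, using Lemma 1(b) in the first. This gives

$$-\operatorname{Tr}\big((\Delta\phi)\dot R\big)=\mathrm{f.p.}\iint\Delta\phi(x)\,\gamma_y(\nabla_yG,\nabla_yG)+2n\int\phi\psi,$$

which proves both formulas. ∎

## 3. Proof of Theorem A

Both functionals are diffeomorphism invariant, and $F_L$ is conformally invariant. Differentiating the identities $dF(\mathcal L_Yg)=0$ and $dF_L(\mathcal L_Yg+\phi g)=0$ with respect to $g$, at a critical metric, proves the claims about kernels.

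We use the following standard fact [H, §§7.1, 18.2]. Let $k$ be a kernel between tensor bundles that is smooth off the diagonal and, near it, is a finite sum of terms $r^{-j}\times\text{smooth}$. Suppose that

$$k=r^{-n-m}k_0(x,\omega)+O(r^{1-n-m}),$$

with $m>0$ odd and $k_0$ even in $\omega$. Then $\mathrm{f.p.}\,k$ defines a pseudodifferential operator of order $m$. Modulo order $m-\frac12$, its symbol is the Fourier transform of $\mathrm{f.p.}\,r^{-n-m}k_0$. (The half allows for logarithms in lower terms.)

Repeated integration by parts gives

$$\mathrm{f.p.}\int_0^\infty\frac{\cos\lambda r}{r^{m+1}}\,dr=(-1)^{(m+1)/2}\frac{\pi|\lambda|^m}{2\,m!}.$$

In polar coordinates, the principal symbol is therefore a positive multiple of

$$(-1)^{(m+1)/2}\int_{|\omega|=1}|\omega\cdot\xi|^m\,k_0(x,\omega)\,d\omega.\tag{8}$$

Since $G\sim c\,r^{2-n}$, the kernels in Proposition 4 have the following data, up to positive constants.

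| Formula | Kernel | $m$ | $k_0$ |
|---|---|---|---|
| (5) | $\dot PG(x,y)\,\dot PG(y,x)$ | $n$ | the quadratic form $A\mapsto A(\omega,\omega)^2$ |
| (6) | $\lvert\nabla_yG\rvert^2$ | $n-2$ | $1$ |
| (7) | $A(\nabla_yG,\nabla_yG)$ | $n-2$ | the linear form $A\mapsto A(\omega,\omega)$ |

Include the minus sign in (5) and the factor $\Delta$ in (6). By (8), both finite-part terms are then given by operators of order $n$ whose principal symbols are definite of sign $(-1)^p$.

The remaining terms are of lower order. For (7), rotation invariance and $\operatorname{tr}A=0$ make (8) a multiple of $|\xi|^{n-4}A(\xi,\xi)$. This is the principal symbol of $-(1+\Delta)^{(n-4)/2}\operatorname{div}\operatorname{div}$, which kills TT tensors. So (7) has order at most $n-\frac12$.

The term $\operatorname{Tr}(\ddot PR)$ is the integral of a quadratic expression in $A$, with smooth coefficients and at most two derivatives in each term. It is therefore $O(\|A\|_{H^1}^2)$, and $1<\frac n2-\frac14$.

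For $h=2\phi g+A$, with $\int\phi=0$ for $F$ and $\phi=0$ for $F_L$, Gårding's inequality now gives

$$(-1)^p\operatorname{Hess}(h,h)\ge c\|h\|_{H^{n/2}}^2-C\|h\|_{H^{n/2-1/4}}^2.\tag{9}$$

The right side is positive if $h\ne0$ is orthogonal to sufficiently many of the first eigentensors of $\nabla^*\nabla$. This proves the theorem for $F_L$. For $F$, project these tensors $h$ onto $\mathrm{diff}^\perp$. The projection preserves the Hessian, and its image has finite codimension. ∎

## 4. Proof of Theorem B

By (1), the gradient of either functional is a smooth symmetric tensor field. On the round sphere it is isometry invariant, so it is a constant multiple of $g$. By scale invariance it is zero. Thus the sphere is critical.

Put $\tau=\cos r=x\cdot y$. The Green function depends only on $\tau$, and primes now denote $\tau$-derivatives. Write

$$\langle f\rangle=\frac1{\sigma}\,\mathrm{f.p.}\int_0^\pi f\sin^{n-1}r\,dr,\qquad\sigma=\int_0^\pi\sin^{n-1}r\,dr.$$

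Let $A$ be TT. Since $\nabla^2\tau=-\tau g$ and $\langle\mathrm{Ric},A\rangle=0$,

$$\dot PG(x,y)=T\,A_x(\omega,\omega),\qquad T=(1-\tau^2)G''.$$

Regard $w(x,\omega)=A_x(\omega,\omega)$ as a function on the unit sphere bundle, with its invariant probability measure. The geodesic flow $\Phi_r$ preserves this measure and has period $2\pi$. By Parseval's identity,

$$\kappa(r):=\int w\cdot(w\circ\Phi_r)=\sum_{k\ge0}\kappa_k\cos kr,\qquad\kappa_k\ge0,\quad\sum\kappa_k=c\|A\|^2.$$

The series converges in $C^\infty$, so (5) becomes

$$\operatorname{Hess}(A,A)=\operatorname{Tr}(\ddot PR)-\sum_{k\ge0}\kappa_k\langle T^2\cos kr\rangle.\tag{10}$$

### 4.1. Proof of B(1)

The Green function of $L$ is $c(1-\tau)^{1-n/2}$. It has odd type, so $R$ is flat and $\operatorname{Tr}(\ddot PR)=0$. With $z=e^{ir}$, the function $T^2\sin^{n-1}r$ is a positive multiple of

$$f=\frac{(1+\tau)^{p+2}}{(1-\tau)^{p+1}}=\frac{(-1)^{p+1}}{2z}\,\frac{(1+z)^{n+3}}{(1-z)^{n+1}}.$$

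Write the last fraction as $\sum d_jz^j$. Clearly $d_j\ge1$ for $j\ge0$, and we set $d_j=0$ for $j<0$.

The function $f\cos kr$ is even and meromorphic in $r$. Its integral over a half-circle of radius $\varepsilon$ about $0$ thus contains only odd powers of $\varepsilon$. So its finite-part integral over $[-\pi,\pi]$ equals its integral along a path passing above $0$. In the $z$-plane that path encloses $0$ but not $1$. Hence

$$\mathrm{f.p.}\int_0^\pi f\cos kr\,dr=(-1)^{p+1}\frac\pi4\,(d_{1+k}+d_{1-k}).$$

By (10), $(-1)^p\operatorname{Hess}F_L(A,A)\ge c\|A\|^2$. ∎

### 4.2. One identity for the Laplacian

From now on $P=\Delta$. Put $q=G'$. Off the diagonal $\Delta G=-1$, which says

$$T=(1-\tau^2)q'=1+n\tau q.$$

The solution regular at $r=\pi$ is

$$q=\sin^{-n}r\int_r^\pi\sin^{n-1}s\,ds=\sigma\sin^{-n}r-\frac1n+O(r^2).$$

For any polynomials $\alpha,\beta$ in $\tau$, we claim that

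$$\Big\langle\big((1-\tau^2)\alpha'+n\tau\alpha\big)q^2+\big(2\alpha+(1-\tau^2)\beta'\big)q+\beta\Big\rangle=\beta(1)-\frac2n\alpha(1).\tag{11}$$

Indeed, the expression in brackets, times $\sin^{n-1}r$, equals

$$-\frac d{dr}\big[\sin^nr\,(\alpha q^2+\beta q)\big].$$

The function being differentiated vanishes at $\pi$. Near $0$ it is

$$\sigma^2\alpha\sin^{-n}r+\sigma\big(\beta(1)-\tfrac2n\alpha(1)\big)+o(1).$$

The first term is odd in $r$ and has no constant term. This proves (11).

Put $e=|\nabla_yG|^2=(1-\tau^2)q^2$ and $m_j=\langle e\tau^j\rangle$. We use three choices in (11), noting that $\langle\tau^2\rangle=1/(n+1)$ and that odd powers of $\tau$ have mean zero.

Taking $\alpha=(1-\tau^2)\tau^j$ and $\beta=-2\tau^{j+1}/(j+1)$ gives

$$j\,m_{j-1}+(n-2-j)\,m_{j+1}=-\frac2{j+1}\big(1-\langle\tau^{j+1}\rangle\big).\tag{12}$$

Taking $\alpha=n^2\tau^2-2n$ and $\beta=4n\tau$ gives $\langle(n-2)\tau(T^2-1)+4n\tau\rangle=2n+4$, so

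$$\langle\tau T^2\rangle=\frac{2(n+2)}{n-2}.\tag{13}$$

For $n=3$, taking $\alpha=3\tau^3$ and $\beta=3\tau^2$ gives $\langle T^2-1+3\tau^2\rangle=1$, so

$$\langle T^2\rangle=\tfrac54.\tag{14}$$

### 4.3. The three blocks of Hess $F$

*The mixed term (7) vanishes.* Fix $x$. The vector field $A(\nabla_y\tau,\cdot)$ has divergence $-\tau\operatorname{tr}A=0$. So $A(\partial_r,\partial_r)$ integrates to zero over each geodesic sphere about $x$. Now use $A(\nabla_yG,\nabla_yG)=e\,A(\partial_r,\partial_r)$.

*TT directions.* The tensor $\nabla_x\nabla_yR|_{y=x}$ is isometry invariant. By (2) its trace is $\operatorname{Tr}(\Delta R)=-1$, so it equals $-g/n$. Since $\ddot\Delta=-\operatorname{div}(A^2\nabla)$, formula (10) becomes

$$\operatorname{Hess}F(A,A)=-\frac1n\|A\|^2-\sum_k\kappa_k\langle T^2\cos kr\rangle.\tag{15}$$

*Conformal directions.* Let $\mathcal H_k$ be the spherical harmonics of degree $k$, with eigenvalue $\lambda_k=k(k+n-1)$. Let $C_k(\tau)$ be the zonal harmonic with $C_k(1)=1$, so that $|C_k|\le1$. The mean of $\phi\in\mathcal H_k$ over the sphere of radius $r$ about $x$ is $C_k(\tau)\phi(x)$. Thus (6) is diagonal in spherical harmonics, and its eigenvalue on $\mathcal H_k$, $k\ge1$, is

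$$H_k=n(n-2)+\tfrac{(n-2)^2}2\,\lambda_k\langle eC_k\rangle.\tag{16}$$

For $\phi\in\mathcal H_1$ we have $\phi g=-\nabla^2\phi\in\mathrm{diff}$. As a check, (12) gives $m_1=-2/(n-2)$, and hence $H_1=0$.

### 4.4. Proof of B(2)

Let $n=3$. Since $|\sin k\theta|\le k|\sin\theta|$,

$$\cos kr-1+k^2(1-\tau)\ge0.$$

The left side is $O(r^4)$, while $T^2\sin^2r=O(r^{-4})$. The finite-part integral of their product is therefore an ordinary integral of a nonnegative function. By (13) and (14),

$$\langle T^2\cos kr\rangle\ge\tfrac54+k^2\big(10-\tfrac54\big)>0.$$

So (15) gives $\operatorname{Hess}F(A,A)\le-\frac13\|A\|^2$.

Likewise, for $k\ge1$ the function $e(1-C_k)\sin^2r$ is bounded, nonnegative and not identically zero. Hence $\langle eC_k\rangle<m_0$. Formula (12) with $j=1$ gives $m_0=-\frac34$, so

$$H_k<3-\tfrac38\lambda_k\le0\qquad(k\ge2).$$

Modulo $\mathrm{diff}+\mathbb Rg$, every $h$ has the form $2\phi g+A$ with $\phi\perp\mathcal H_0\oplus\mathcal H_1$. For such $h$ we have shown $\operatorname{Hess}F(h,h)\le-c\|h\|^2$. ∎

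### 4.5. Proof of B(3)

Formula (12) with $j=2$ gives $m_3=\dfrac{2(8-n)}{3(n-2)(n-4)}$. Substituting $C_3=((n+3)\tau^3-3\tau)/n$ in (16) gives

$$H_3=\frac{8(n-1)(n-2)(n+3)}{n(n-4)}.$$

This is positive for $n\ge5$. If $n\equiv3\pmod4$, then (9) gives $H_k<0$ for large $k$. ∎

This completes the proofs of Theorems A and B.

## 5. Complements

### Extrema in a full neighbourhood

In cases B(1) and B(2), the sphere is a strict local extremum in the $C^\infty$ topology, modulo the invariances of the functional. This step is deferred in [O1]; for conformal functionals see also [MØ].

Let $\mathcal N$ be $\mathrm{diff}+\mathrm{conf}$ or $\mathrm{diff}+\mathbb Rg$, respectively. We proved $(-1)^p\operatorname{Hess}(h,h)\ge c\|h\|^2$ on a complement of $\mathcal N$. The same bound holds on $\mathcal N^\perp$, because orthogonal projection preserves the Hessian and does not increase the norm.

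The functional is smooth along smooth curves in a Fréchet space, and hence smooth [KM, Chapter I]. So near $g$ its second-order Taylor remainder is $O(\|h\|_{H^k}^3)$ for some $k$. By interpolation,

$$\|h\|_{H^k}^3\le C\|h\|^2\|h\|_{H^{3k}}.$$

Thus $g$ is a strict local extremum on $g+\mathcal N^\perp$.

The usual slice argument [E] moves any nearby metric $g'$ into $g+\mathcal N^\perp$. Put $\tilde g=(\exp Y)^*g'$ and solve, respectively,

$$\operatorname{div}_g\big(n\tilde g/\operatorname{tr}_g\tilde g\big)=0\qquad\text{or}\qquad\operatorname{div}_g\tilde g=0.$$

The left sides are orthogonal to the conformal Killing forms and the Killing forms, respectively. Their linearizations in $Y$ are elliptic and map onto those orthogonal complements. The implicit function theorem in Hölder spaces and elliptic regularity give a small smooth solution $Y$. Then $n\tilde g/\operatorname{tr}_g\tilde g$, respectively a constant multiple of $\tilde g$, lies in $g+\mathcal N^\perp$.

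### The sphere is a saddle point of $F$ for every odd $n\ge5$

By B(3) and Theorem A, it suffices to find a negative direction when $n\equiv1\pmod4$. Put

$$z_1=x_1+ix_2,\qquad z_2=x_3+ix_4,\qquad\theta=z_1dz_2-z_2dz_1.$$

Then $\theta$ is a complex Killing form, and $\theta\cdot\theta=\theta\cdot dz_1=0$ for the complex bilinear extension of $g$. Hence $\nabla_\theta\theta=0$, and $A=\operatorname{Re}(z_1\,\theta\otimes\theta)$ is a nonzero TT tensor.

Along a unit-speed geodesic, $\theta$ evaluated on the velocity is constant, and $z_1$ is a combination of $\cos r$ and $\sin r$. So only $\kappa_1$ is nonzero. Now (13) and (15) give $\operatorname{Hess}F(A,A)<0$.

### The conjectured sign pattern fails

Conjecture 1.3.13 of [O1], checked there by computer for $n\le17$, predicts $H_5<0$ for every odd $n\ge7$. By (12), $m_5=-(4m_3+\frac25)/(n-6)$. Substituting

$$C_5=\frac{(n+5)(n+7)\tau^5-10(n+5)\tau^3+15\tau}{n(n+2)}$$

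in (16) gives

$$H_5=\frac{16(n-1)(n-2)\,(n^3-17n^2-118n-40)}{3n(n+2)(n-4)(n-6)}.$$

This is negative for $7\le n\le21$, but positive for every odd $n\ge23$.
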